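\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\hc}{\mathbin{|}}
\newcommand{\vc}{\mathbin{/}}
\newcommand{\nN}{\mathsf{N}}
\newcommand{\nE}{\mathsf{E}}
\newcommand{\nS}{\mathsf{S}}
\newcommand{\nW}{\mathsf{W}}
\newcommand{\nC}{\mathsf{C}}
\newcommand{\nX}{\mathsf{X}}
\newcommand{\nZ}{\mathsf{Z}}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\bx}[5]{\draw[fill=white] (#1,#2) rectangle (#3,#4);
  \node at ({(#1+#3)/2},{(#2+#4)/2}) {\small $#5$};}

\title{The word problem for double categories is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
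\maketitle

\begin{abstract}
  We prove that the word problem for free double categories is
  PSPACE-complete, already for one fixed finite signature. Delpeuch
  proposed a quadratic algorithm for this problem, based on a
  translation to free 2-categories. An example with nine generators
  shows that this translation identifies distinct cells, so the
  algorithm is incorrect, and our theorem shows that no polynomial
  algorithm can replace it unless $\mathrm{P}=\PSPACE$. We also show
  that equality of translations can be decided in linear time, and we
  give a condition on the generators under which this does solve the
  word problem.
\end{abstract}

\section*{Introduction}

The cells of a double category are squares, which can be composed side
by side or one above the other. An expression built from these two
operations describes a rectangle which has been cut in two, again and
again, by straight lines. Some tilings cannot be obtained in this way,
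the smallest being the \emph{pinwheel}, in which four tiles surround a
fifth. \citet{dawson1993general} proved that all the ways of composing
a given tiling agree, and \citet{dawson1995forbidden} characterized the
tilings which can be composed.

The word problem asks whether two expressions denote the same cell. It
can be undecidable for free extensions of a double category
\citep{dawson2004free}. For free double categories,
\citet[Theorem~1]{delpeuch2020word} states that it can be solved in
time $O(ve)$, for diagrams with $v$ generators and $e$ wires. The
method is to tilt the string diagrams, which gives a translation $t$ to
a free 2-category, and then to run the algorithm of
\citet{delpeuch2022normalization}. That algorithm is linear on
connected diagrams and quadratic in general. The tilted diagrams have
since been used by \citet{dilavore2025timing} to define double
categories with pinwheels.

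We determine the complexity of the word problem: it is PSPACE-complete
(Theorem~\ref{thm:pspace}). The quadratic bound therefore cannot hold
unless $\mathrm{P}=\PSPACE$. Without any such assumption, the algorithm
gives a wrong answer on a small example, described in
Section~\ref{sec:translation}.

The reason can be seen in Figure~\ref{fig:example}. The diagram shown
there cannot be cut by any straight line which separates its nodes. It
becomes composable if we slide $y$ far to the left, and also if we slide
$x$ far down. We cannot do both, since wires would cross. The two
composites have the same string diagram, but the axioms provide no way
to pass from one to the other. An expression thus remembers a choice
which its diagram forgets. In Sections~\ref{sec:rooms}
and~\ref{sec:constraint} we arrange many such choices so that they
constrain each other, and simulate the nondeterministic constraint
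logic of \citet{hearn2005pspace}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.8cm,y=-.8cm]
  \draw[gray] (-.5,-.5) rectangle (5.5,5.1);
  \draw[red] (.6,.3)--(1.2,.3) (.6,1.3)--(4.4,1.3) (2.8,3.3)--(4.4,3.3)
    (2.8,4.3)--(3.2,4.3) (-.5,2.3)--(0,2.3) (5,2.3)--(5.5,2.3);
  \draw (2.5,-.5)--(2.5,0) (.3,1.6)--(.3,2) (1.5,.6)--(1.5,2)
    (3.5,.6)--(3.5,4) (4.7,3.6)--(4.7,4) (2.5,4.6)--(2.5,5.1);
  \bx{0}{0}{.6}{1.6}{a} \bx{1.2}{0}{3.8}{.6}{b} \bx{1.2}{1}{1.8}{1.6}{c}
  \bx{3.2}{1}{3.8}{1.6}{d} \bx{3.2}{3}{3.8}{3.6}{e} \bx{4.4}{1}{5}{3.6}{f}
  \bx{3.2}{4}{5}{4.6}{g} \bx{0}{2}{1.8}{2.6}{x} \bx{2.2}{3}{2.8}{4.6}{y}
\end{tikzpicture}
\caption{A string diagram with two different composites}
\label{fig:example}
\end{figure}

The example relies on generators with two adjacent empty sides, such as
$x$ and $y$. Their role resembles that of the ``kitty corners'' of
orthogonal graph drawing \citep{bridgeman2000turn}. In
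Section~\ref{sec:corners} we prove that $t$ is injective when at most
one of the four kinds of such corners occurs in the signature. We also
lower the cost of comparing translations from quadratic to linear, for
all diagrams, connected or not. This gives an optimal algorithm for
those signatures, and for free double categories with pinwheels
(Theorem~\ref{thm:linear}).

\section{Free double categories} \label{sec:free}

A \textbf{double signature} $S$ consists of a set of objects, two
graphs on it, whose edges are called horizontal and vertical arrows,
and a set of generators. Each generator has a top and a bottom, which
are paths of horizontal arrows, and a left and a right side, which are
paths of vertical arrows, with matching endpoints. Paths may be empty.
This is the setting of \citet{delpeuch2020word}.

\textbf{Expressions} are built from the generators and from the
identities $1_h$ and $1_v$ on horizontal paths $h$ and vertical paths
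$v$. We write $\alpha\hc\beta$ for the composite with $\alpha$ on the
left, and $\alpha\vc\beta$ for the composite with $\alpha$ on top. The
two identities on an empty path are identified, and called empty. The
axioms are associativity and unitality of both compositions, the
equations $1_h\hc 1_k=1_{hk}$ and $1_u\vc 1_v=1_{uv}$, and the exchange
law
\[
 (\alpha\hc\beta)\vc(\gamma\hc\delta)=(\alpha\vc\gamma)\hc(\beta\vc\delta).
\]
We write $\phi\sim\psi$ if the equality of $\phi$ and $\psi$ follows
from the axioms. The classes are the cells of the \textbf{free double
category} $S_d$, and the \textbf{word problem} is to decide $\sim$. In
an input, all paths are written out in full. The axioms are invariant
under the symmetries of the square.

We use the string diagrams of \citet{myers2016string} in a rigid form.
The arrows on the top and bottom of a cell become vertical wires, and
those on its left and right sides become horizontal wires. We write $1$
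for an identity which is clear from the context, and $1^k$ for one with
$k$ wires.

\begin{definition}
  A \textbf{drawing} of an expression in a rectangle $R$ is a figure
  made of boxes and segments, defined inductively.
  \begin{itemize}
  \item A generator is drawn as a closed box in the interior of $R$.
    For each arrow on its boundary, in order, a perpendicular segment
    joins the box to the corresponding side of $R$.
  \item An identity is drawn as parallel segments across $R$, one for
    each arrow.
  \item A drawing of $\alpha\hc\beta$ is the union of drawings of
    $\alpha$ and $\beta$ in the two rectangles into which some vertical
    line cuts $R$, such that their segments match along this line.
    The line is not part of the figure. The case of $\alpha\vc\beta$ is
    similar.
  \end{itemize}
  The boxes are the \textbf{nodes} and the maximal segments are the
  \textbf{wires}. The \textbf{port graph} records the nodes with their
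  generators, and the position, or \textbf{port}, at which each end of
  each wire meets a side of a node or of $R$.
\end{definition}

The port graph depends only on the expression. In a drawing, distinct
nodes are disjoint, distinct wires are disjoint, and a wire meets nodes
only at its ends.

\begin{lemma} \label{lem:common}
  Every expression has a drawing. Two expressions which differ by one
  application of an axiom have a common drawing.
\end{lemma}

\begin{proof}
  An increasing piecewise linear change of either coordinate preserves
  the drawings of an expression. Such a change makes the wires of two
  given drawings match along a side. This proves existence. It also
  shows that a common drawing of two expressions extends to any
  context, so we need only consider the two sides of an axiom.

  For the exchange law, place drawings of the four cells in a
  $2\times2$ grid, adjusting heights in $\beta$, abscissae in $\gamma$,
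  and both in $\delta$. The two sides of an associativity law have the
  same drawings. For the other axioms, a drawing of the composite is a
  drawing of the other side. For unitality this holds because moving
  one side of $R$ outwards, and prolonging the wires which end there,
  preserves drawings, by induction on the expression.
\end{proof}

In particular, a derivation of $\phi\sim\psi$ identifies the port
graphs of $\phi$ and $\psi$.

The \textbf{first cut} of a set of at least two nodes is the smallest
subexpression which contains them. We call it vertical if it has the
form $\alpha\hc\beta$. In that case the nodes of $\alpha$ lie strictly
to the left of those of $\beta$ in every drawing. So no vertical wire
joins the two factors, and horizontal wires between them run from
$\alpha$ to $\beta$. The transposed statements hold for horizontal
cuts.

\section{Translation to 2-categories} \label{sec:translation}

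The \textbf{inputs} of a cell are the wires of its left side, read
upwards, followed by those of its top, read rightwards. Its
\textbf{outputs} are the wires of its bottom, read rightwards, followed
by those of its right side, read upwards. Let $S_2$ be the free
2-category on the generators of $S$ with these inputs and outputs. The
translation of \citet{delpeuch2020word} preserves generators and
identities, and satisfies
\[
 t(\alpha\hc\beta)=(t\alpha\otimes1)\,;(1\otimes t\beta),\qquad
 t(\alpha\vc\beta)=(1\otimes t\alpha)\,;(t\beta\otimes1).
\]
It respects the axioms, and the string diagram of $t(\phi)$ is a
deformation of a drawing of $\phi$.

When there is a single object and a single arrow in each direction, the
boundary of a cell is given by its \textbf{shape}: the numbers of wires
on its top, left, right and bottom sides, in this order. Consider nine
generators with the shapes
\[
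 a,y:(0,0,2,1),\quad b:(1,1,0,2),\quad c,d,e:(1,1,1,1),\quad
 f:(0,2,1,1),\quad g,x:(2,1,0,0),
\]
and the following expressions, in which each $1$ is a single wire:
\begin{align*}
 \phi_1&=(1\vc y)\hc\Big[\Big(\big((a\hc(b\vc(c\hc d)))\vc(x\hc1)\vc e\big)\hc f\Big)\vc g\Big],\\
 \phi_2&=\Big[a\hc\Big(b\vc\big(c\hc(1\vc y)\hc(((d\vc e)\hc f)\vc g)\big)\Big)\Big]\vc(x\hc1).
\end{align*}
Both have shape $(1,1,1,1)$ and the port graph of
Figure~\ref{fig:example}.

\begin{prop} \label{prop:example}
  We have $t(\phi_1)=t(\phi_2)$ but $\phi_1\not\sim\phi_2$.
\end{prop}

\begin{proof}
  Let $P$ be the composite of $a,b,c$ in $S_2$, with the left wire of
  $x$ alongside. Its outputs are the three inputs of $x$, followed by
  two more wires. Let $Q$ be the composite of $d,e,f,g$. Its inputs are
  the two right wires of $y$, followed by these two wires. By the
  exchange law of $S_2$,
  \[
   t(\phi_1)=P\,;(y\otimes x\otimes1)\,;(1\otimes Q),\qquad
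   t(\phi_2)=P\,;(x\otimes y\otimes1)\,;(1\otimes Q).
  \]
  As $x$ has no outputs and $y$ has no inputs,
  $y\otimes x=x\,;y=x\otimes y$. So the translations agree.

  Now take any expression with this port graph, and consider the first
  cut of all nine nodes. The nodes other than $y$ are connected by
  vertical wires, so a vertical first cut puts $y$ to the left of all
  of them. The nodes other than $x$ are connected by horizontal wires,
  so a horizontal first cut puts $x$ below all of them. The first cut
  is vertical in $\phi_1$ and horizontal in $\phi_2$. If
  $\phi_1\sim\phi_2$, its direction changes at some step of the
  derivation. By Lemma~\ref{lem:common} there is then a drawing in
  which $y$ is leftmost and $x$ is lowest.

  In this drawing, prolong the wire $c\to x$ inside $c$, up to the
  height of the wire $c\to d$. Prolong the wire $y\to e$ inside $e$, up
  to the abscissa of the wire $d\to e$. The two resulting segments must
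  be disjoint. But $y$ is to the left of $c$, which is to the left of
  $d$, while $d$ is above $e$ and $y$ is above $x$. Hence they cross, a
  contradiction.
\end{proof}

The gap in \citet{delpeuch2020word} is in the lemma which states that
the value of a binary composable tiling is invariant under equivalence
of tilings. Its proof applies to moves between composable tilings,
whereas a chain of moves may pass through tilings which are not
composable.

\section{Corners} \label{sec:corners}

\begin{definition}
  A generator has a \textbf{top-left corner} if its top and left sides
  are both empty, and similarly for the three other kinds of corner. A
  signature is \textbf{tame} if at most one kind of corner occurs among
  its generators.
\end{definition}

The signature of Proposition~\ref{prop:example} has two kinds, top-left
and bottom-right. In this section $S$ is tame. After a reflection we
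may assume that only bottom-right corners occur, a condition which is
invariant under transposition. The following facts are immediate by
induction on expressions, the second using the exchange law.
\begin{itemize}
\item[(F1)] An expression with an empty top, and with an empty left or
  right side, has no nodes and no wires.
\item[(F2)] If a horizontal wire crosses $\phi$ from side to side, then
  $\phi\sim\phi^+\vc1\vc\phi^-$, where $1$ is this wire.
\end{itemize}

\begin{lemma} \label{lem:commute}
  Suppose that no wire of $\alpha\hc\beta$ joins a node of $\alpha$ to
  a node of $\beta$, and that $\alpha$ or $\beta$ has an empty top.
  Then $\alpha\hc\beta\sim\beta'\hc\alpha'$, where $\alpha'$ has the
  nodes and vertical wires of $\alpha$, and $\beta'$ has those of
  $\beta$.
\end{lemma}

\begin{proof}
  We use induction on the number $k$ of wires on the common side. If
  $k=0$, one factor is empty by (F1), and unitality suffices. Otherwise
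  each of these wires crosses $\alpha$ or $\beta$ from side to side.
  Since (F1) and (F2) treat left and right alike, we may assume that
  the lowest one crosses $\alpha$. Let $r$ be maximal such that the $r$
  lowest ones do, and split $\alpha$ along them. The piece beneath each
  of them is empty by (F1), so $\alpha\sim\alpha^+\vc1^r$.

  If $r=k$ and $\alpha$ has an empty top, then $\alpha^+$ is empty too,
  and unitality suffices again. In the other cases
  $\beta\sim\beta^+\vc\beta^-$, where $\beta^-$ has an empty top and $r$
  wires on its left. Indeed, if $r<k$ we split $\beta$ just beneath the
  next wire, which crosses it, and if $r=k$ we take $\beta^+$ empty. By
  induction $\alpha^+\hc\beta^+\sim\beta''\hc\alpha''$, and these
  expressions have empty bottoms. Therefore
  \[
   \alpha\hc\beta\sim(\alpha^+\hc\beta^+)\vc\beta^-
   \sim(\beta''\hc\alpha'')\vc(\beta^-\hc1)
   \sim(\beta''\vc\beta^-)\hc(\alpha''\vc1).\qedhere
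  \]
\end{proof}

\begin{lemma} \label{lem:split}
  Colour the nodes and vertical wires of $\phi$ with $L$ and $R$.
  Suppose that each vertical wire has the colour of the nodes it meets,
  that no horizontal wire runs from an $R$ node to an $L$ node, and that
  on the top of $\phi$ the $L$ wires precede the $R$ wires. Then
  $\phi\sim\phi_L\hc\phi_R$, where each factor has the nodes and
  vertical wires of its colour.
\end{lemma}

\begin{proof}
  This is clear for generators and identities. If
  $\phi=\alpha\vc\beta$, split $\alpha$ by induction. The $L$ wires then
  precede the $R$ wires on the top of $\beta$, so we can split $\beta$
  and apply the exchange law. If $\phi=\alpha\hc\beta$, induction gives
  $\phi\sim\alpha_L\hc\alpha_R\hc\beta_L\hc\beta_R$. One of $\alpha_R$
  and $\beta_L$ has an empty top, and Lemma~\ref{lem:commute} applies
  to them.
\end{proof}

\begin{prop} \label{prop:tame}
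  Over a tame signature, two expressions with the same boundary and
  isomorphic port graphs denote the same cell. In particular $t$ is
  injective on cells.
\end{prop}

\begin{proof}
  We first show that the order of the outputs of an expression is
  determined by the rest of its port graph. Every node has an input, as
  there are no top-left corners. Give the $i$-th input of the
  expression the address $(i)$. Give the $j$-th output of a node the
  address of the first input of that node, followed by $j$. The
  translation applies the nodes one at a time to a list of wires, each
  replacing a nonempty block by its outputs. Throughout, the addresses
  in the list increase lexicographically and none is a prefix of
  another. So the outputs are ordered by address.

  Let $\phi$ and $\psi$ be the two expressions. We use induction on
  $\psi$. If $\psi$ is an identity or a generator, then $\phi$ has no
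  further nodes or wires, and removing its identities gives $\psi$. If
  $\psi=\alpha\hc\beta$, colour $\alpha$ with $L$ and $\beta$ with $R$,
  and transport the colouring to $\phi$. Lemma~\ref{lem:split} gives
  $\phi\sim\phi_L\hc\phi_R$. The port graphs of $\phi_L$ and $\alpha$
  agree except possibly for the order on the right side, and this order
  agrees by the first paragraph. Those of $\phi_R$ and $\beta$ then
  agree as well, and we conclude by induction. The case
  $\psi=\alpha\vc\beta$ is the transpose.
\end{proof}

\section{Beads and rooms} \label{sec:rooms}

We now build the components of the hardness proof. Let $S^0$ be the
signature with one object, one arrow in each direction, one generator
of each shape in $\{0,1,2,3\}^4$, and a second, \textbf{marked},
generator of shape $(1,1,1,1)$. The symmetries of the square act on its
expressions.

\begin{definition}
  The \textbf{bead} is $\theta=(\nX\vc\nX')\hc\nZ$, where $\nX$, $\nX'$
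  and $\nZ$ have shapes $(1,0,1,0)$, $(0,0,1,1)$ and $(0,2,0,0)$.
\end{definition}

The bead has shape $(1,0,0,1)$, like a single vertical wire, and it is
invariant under the reflection which exchanges top and bottom. Its
lower wire can be drawn on either side of its upper wire.

\begin{lemma} \label{lem:slide}
  Suppose that a vertical wire of an expression runs through several
  identity leaves. The cell obtained by replacing the wire by $\theta$
  in one of these leaves does not depend on the leaf.
\end{lemma}

\begin{proof}
  Let $\alpha'$ be the result of such a replacement in a subexpression
  $\alpha$. We claim that $\alpha'\sim\alpha\vc(1\hc\theta\hc1)$ if the
  wire reaches the bottom of $\alpha$, and that
  $\alpha'\sim(1\hc\theta\hc1)\vc\alpha$ if it reaches the top. We prove
  both claims together by induction. They are clear for a leaf. For a
  horizontal composite they follow from the exchange law, because
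  $\theta$ has empty left and right sides.

  Let $\alpha=\alpha_1\vc\alpha_2$, and consider the first claim, the
  second being symmetric. If the leaf is in $\alpha_2$, use
  associativity. If it is in $\alpha_1$, then
  $\alpha'\sim\alpha_1\vc(1\hc\theta\hc1)\vc\alpha_2$ and the wire
  crosses $\alpha_2$. The two claims for $\alpha_2$ give
  $(1\hc\theta\hc1)\vc\alpha_2\sim\alpha_2\vc(1\hc\theta\hc1)$, as
  required.

  Finally, the smallest subexpression containing two of the leaves has
  the form $\alpha_1\vc\alpha_2$. Both replacements turn it into
  $\alpha_1\vc(1\hc\theta\hc1)\vc\alpha_2$.
\end{proof}

\begin{definition}
  A \textbf{positive room} has five nodes. Its \textbf{centre} $\nC$ has
  one wire on each side, called a \textbf{spoke}, leading to the
  \textbf{arms} $\nN,\nE,\nS,\nW$, named after the compass points. Each
  arm has a \textbf{gate}, whose \textbf{holder} is the next arm
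  clockwise. The gate of $\nW$, held by $\nN$, takes one of two forms.
  \begin{itemize}
  \item It is \textbf{hard} if a vertical wire joins $\nN$ to $\nW$,
    leaving $\nN$ to the left of its spoke.
  \item It is \textbf{soft} if instead $k\in\{1,2\}$ vertical wires,
    the \textbf{traps}, leave $\nN$ to the left of its spoke, pass to
    the left of $\nW$, and exit through the bottom of the room. In this
    case one more wire, the \textbf{guard}, runs from the bottom of
    $\nW$ to the bottom of the room.
  \end{itemize}
  The other gates are defined by quarter turns. There are no further
  wires, except that when the gate of $\nN$ is hard we allow one
  \textbf{extra wire} from the top of the room to $\nN$. A
  \textbf{negative room} is a mirror image of a positive one.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.95cm,y=-.95cm]
  \draw[gray] (0,0) rectangle (4.4,3.6);
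  \draw[gray] (0,1.2)--(3.2,1.2) (3.2,0)--(3.2,2.4)
    (2,2.4)--(4.4,2.4) (2,1.2)--(2,3.6);
  \draw (2.6,.9)--(2.6,2.7) (3.8,2.1)--(3.8,2.7) (.6,.9)--(.6,3.6)
    (1.4,3.3)--(1.4,3.6);
  \draw[red] (2.9,.6)--(3.5,.6) (1.7,1.8)--(3.5,1.8) (1.7,3)--(2.3,3);
  \bx{.3}{.3}{2.9}{.9}{\nN} \bx{3.5}{.3}{4.1}{2.1}{\nE}
  \bx{2.3}{2.7}{4.1}{3.3}{\nS} \bx{1.1}{1.5}{1.7}{3.3}{\nW}
  \bx{2.3}{1.5}{2.9}{2.1}{\nC}
  \node at (.5,3.9) {\scriptsize trap};
  \node at (1.5,3.9) {\scriptsize guard};
  \begin{scope}[shift={(6.2,-.2)}]
    \draw (2.25,.5)--(2.25,.8) (.25,2.1)--(.25,4.1) (1.15,3.8)--(1.15,4.1)
      (3.85,.5)--(3.85,3.3) (4.85,2.9)--(4.85,3.3);
    \draw[red] (2.5,1.05)--(2.9,1.05) (.5,1.85)--(2.9,1.85)
      (1.4,2.65)--(4.6,2.65) (1.4,3.55)--(3.6,3.55) (4.1,.25)--(4.6,.25);
    \draw[gray,dashed] (1.7,-.2)--(1.7,4.1);
    \bx{2}{0}{4.1}{.5}{\nN} \bx{2}{.8}{2.5}{1.3}{\nX}
    \bx{0}{1.6}{.5}{2.1}{\nX'} \bx{2.9}{.8}{3.3}{2.1}{\nZ}
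    \bx{.9}{2.4}{1.4}{3.8}{\nW} \bx{3.6}{2.4}{4.1}{2.9}{\nC}
    \bx{3.6}{3.3}{5.1}{3.8}{\nS} \bx{4.6}{0}{5.1}{2.9}{\nE}
  \end{scope}
\end{tikzpicture}
\caption{A room with one soft gate, and the cut made possible by a bead
  on its trap}
\label{fig:room}
\end{figure}

The \textbf{bar} of $\nW$ is $w=1^k\hc\nW$ if its gate is soft, and
$w=\nW$ otherwise. The bars $n,e,s$ are defined by quarter turns. The
four bars and the centre form a pinwheel, as in Figure~\ref{fig:room}.

We put beads on the traps of the gate of $\nW$ by replacing $\nN$,
inside its bar, with
$\nN\vc(\epsilon_1\hc\cdots\hc\epsilon_k\hc1)$, where each $\epsilon_i$
is a wire or $\theta$. For the other gates, and in negative rooms, we
use the corresponding images of $\theta$. A soft gate is
\textbf{supplied} if all its traps carry a bead.

\begin{lemma} \label{lem:room}
  If the gate of $\nW$ is supplied, then $n\sim n_1\hc n_2$, where $n_2$
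  contains $\nN$ and has the spoke as its only bottom wire. The room is
  then composed by the expression
  \[
   \Phi_\nW=(n_1\vc w)\hc\big(((n_2\vc\nC)\hc e)\vc s\big).
  \]
  The analogous expressions for all the supplied gates of a room denote
  the same cell.
\end{lemma}

\begin{proof}
  By the exchange law, $\nX\vc\nX'\sim\nX'\hc(\nX\vc1)$. Hence
  $\theta\sim\nX'\hc\nX^\circ$, where $\nX^\circ=(\nX\vc1)\hc\nZ$ has an
  empty bottom. So for any cell $\nu$ with $j+1$ bottom wires,
  \[
   \nu\vc(\theta\hc1^j)\sim(1\vc\nX')\hc\big(\nu\vc(\nX^\circ\hc1^j)\big),
  \]
  where the first $1$ is the identity on the left side of $\nu$.
  Applying this to each of the $k$ beads, from left to right, splits
  $\nN\vc(\theta\hc\cdots\hc\theta\hc1)$ as required. If the gate of
  $\nN$ is soft, the bar also contains horizontal wires above $\nN$. We
  add these to both factors, again by the exchange law.

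  The last claim is an instance of the general associativity of
  \citet{dawson1993general}, which we check directly. Up to rotation
  there are two cases. If the gate of $\nN$ is also supplied, then
  $e\sim e_1\vc e_2$, and
  \[
   \Phi_\nW\sim(n_1\vc w)\hc\big((n_2\hc e_1)\vc(\nC\hc e_2)\vc s\big)
   \sim(n\hc e_1)\vc\big(w\hc((\nC\hc e_2)\vc s)\big)=\Phi_\nN.
  \]
  If the gate of $\nE$ is also supplied, then $s\sim s_2\hc s_1$, and
  \[
   \Phi_\nW\sim(n_1\vc w)\hc(n_2\vc\nC\vc s_2)\hc(e\vc s_1)
   \sim\big(n\vc(w\hc(\nC\vc s_2))\big)\hc(e\vc s_1)=\Phi_\nE.\qedhere
  \]
\end{proof}

We also need to control arbitrary expressions whose port graph contains
a room. Say that the gate of $\nW$ is \textbf{open} in a drawing if
$\nW$ lies strictly to the left of $\nN$. The definition extends to the
other gates by symmetry. A hard gate is never open.

\begin{lemma} \label{lem:open}
  In any expression containing a room, the first cut of its five nodes
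  forces at least one gate to be open in every drawing.
\end{lemma}

\begin{proof}
  By symmetry, let the room be positive and the cut vertical. The
  vertical spokes keep $\nN,\nC,\nS$ in one factor, so $\nW$ or $\nE$
  lies in the other. The horizontal spokes then show that $\nW$ is to
  the left of $\nN$, or that $\nE$ is to the right of $\nS$.
\end{proof}

\begin{lemma} \label{lem:trap}
  Suppose that the gate of $\nW$ is open in a drawing, and that one of
  its traps leads to a bead $\theta$. Then the node $\nZ$ of this bead
  lies strictly above the line of the spoke of $\nW$.
\end{lemma}

\begin{proof}
  Prolong the spokes of $\nW$ and $\nN$ until they meet inside $\nC$.
  They form an L-shaped barrier, running right from $\nW$ and then up
  to $\nN$. The trap starts on the bottom of $\nN$, to the left of the
  vertical part of the barrier. As the gate is open, it starts directly
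  above the horizontal part. Follow the trap down into $\nX$, then the
  wire from $\nX$ rightwards to $\nZ$, and then go down to the bottom of
  $\nZ$. This path only moves down and right, and it avoids the
  barrier. So it never reaches the height of the horizontal part.
\end{proof}

\section{Constraint graphs} \label{sec:constraint}

An \textbf{AND/OR graph} is a cubic graph with edge weights. The three
weights at each vertex are either $2,2,2$ (an OR vertex) or $2,1,1$ (an
AND vertex). A \textbf{configuration} is an orientation in which each
vertex has incoming weight at least $2$. A \textbf{move} reverses one
edge and must yield a configuration. \citet{hearn2005pspace} proved
that it is PSPACE-complete to decide whether two given configurations
are connected by moves, even for simple planar AND/OR graphs. We fix
such a graph and turn it into a port graph $G$ over $S^0$.

A soft gate with one trap contributes two wires to one side of its
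room. Read counterclockwise, they come in the order trap, guard for a
positive room, and in the opposite order for a negative room. Two rooms
of opposite signs which face each other can therefore be joined, trap
to trap and guard to guard. Up to a symmetry of the square, we then
have a positive room above the top-bottom reflection of another. Since
$\theta$ is invariant under that reflection, the two rooms use the same
bead on their common trap.

We use three kinds of \textbf{blocks}. Gates are hard unless mentioned,
and soft gates have one trap unless stated otherwise. We locate a gate
by the side through which its wires exit.
\begin{itemize}
\item A \textbf{link} is a room of either sign with two soft gates.
\item An \textbf{OR block} is a positive room with soft gates at the
  top, left and right. These are its \textbf{terminals}.
\item An \textbf{AND block} is a stack $U_0\vc(1\hc U_1)\vc U_2$ of
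  three rooms. The room $U_0$ is positive, with a soft gate $p_0$ at
  the top and a soft gate $f_0$ with two traps at the bottom. The rooms
  $U_1$ and $U_2$ are top-bottom reflections of positive rooms, with
  soft gates $f_1$ and $f_2$ at the top. In addition $U_1$ has a soft
  gate $p_1$ on the right, and $U_2$ has a soft gate $p_2$ on the left.
  The holder of $f_1$ carries an extra wire, which points down.

  The second trap and the guard of $f_0$ are joined to the trap and
  guard of $f_1$. The first trap of $f_0$ passes to the left of $U_1$
  and is joined to the trap of $f_2$. The extra wire is joined to the
  guard of $f_2$. The terminals of the block are $p_0,p_1,p_2$.
\end{itemize}

Compute a planar orthogonal drawing of the graph on a grid of
polynomial size \citep{tamassia1989planar}. After refining the grid and
rerouting near the vertices, we may assume that the edges leave each
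vertex through its top, left and right, with the edge of weight $2$ on
top at an AND vertex. Place the appropriate block at each vertex, and a
link at each bend. Along each edge the signs of the rooms must
alternate, and we add a link on a straight stretch when the parity
requires it. The other grid points receive two parallel wires or
nothing, according to whether an edge passes through them. Finally, put
one bead on each trap wire, between its two holders. This defines $G$,
which has an empty boundary.

We also make $G$ rigid. By adding pairs of links, after a further
polynomial refinement, we give its connected components pairwise
different numbers of rooms. In each component we use the marked
generator for exactly one centre. The centres are the only nodes of
shape $(1,1,1,1)$, so an automorphism of $G$ preserves each component
and fixes its marked node. Following wires from there, we see that it
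is the identity.

\begin{definition}
  Two soft gates \textbf{conflict} if they share a trap wire. A
  \textbf{selection} is a set of soft gates which meets every room and
  contains no conflicting pair. Two selections are \textbf{connected}
  if they are related by the equivalence relation generated by
  inclusion.
\end{definition}

Selections are a variant of the sliding tokens of
\citet{hearn2005pspace}. Given a selection $\sigma$, choose a subset
$\tau\subseteq\sigma$ with exactly one gate in each room. Place each
bead at one of its two holders, in such a way that all gates of
$\sigma$ are supplied. This is possible because $\sigma$ has no
conflicts. Compose each room through its gate in $\tau$, by
Lemma~\ref{lem:room}. Then compose each block, each row of the grid,
and the rows. The result is an expression $\phi_\sigma$ with port graph
$G$, computable in polynomial time.

\begin{prop} \label{prop:selections}
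  We have $\phi_\sigma\sim\phi_{\sigma'}$ if and only if $\sigma$ and
  $\sigma'$ are connected.
\end{prop}

\begin{proof}
  The cell $\phi_\sigma$ does not depend on the choices made. For a
  fixed placement of the beads, $\tau$ can be changed by
  Lemma~\ref{lem:room}. For a fixed $\tau$, a bead which supplies no
  gate of $\tau$ can be moved from one holder to the other by
  Lemma~\ref{lem:slide}. If $\sigma\subseteq\sigma'$, there are choices
  valid for both. Hence connected selections give equal cells.

  For the converse, we first show that two conflicting gates cannot
  both be open in a drawing with port graph $G$. Up to symmetry, the
  first is the gate of $\nW$ in a positive room, and the second is its
  top-bottom reflection, with arm $\nW'$. If both are open, then
  Lemma~\ref{lem:trap} and its reflection put the node $\nZ$ of their
  bead above the spoke of $\nW$ and below the spoke of $\nW'$. But the
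  spoke of $\nW$ is higher than the spoke of $\nW'$. For every pair
  except $(f_0,f_2)$, this is because the guard runs down from $\nW$ to
  $\nW'$. For $(f_0,f_2)$, the spoke of the arm of $f_0$ is higher than
  that of the arm of $f_1$, which meets the centre of $U_1$. From this
  centre a spoke runs down to the holder of $f_1$, and from there the
  extra wire runs down to the arm of $f_2$. In all cases we have a
  contradiction.

  For an expression $\psi$ with port graph $G$, let $O(\psi)$ be the
  set of gates whose arm is separated from its holder by the first cut
  of their room, in the direction which makes the gate open. These
  gates are open in every drawing of $\psi$, and by
  Lemma~\ref{lem:open} they form a selection. If $\psi$ and $\psi'$
  differ by one axiom, they have a common drawing, so
  $O(\psi)\cup O(\psi')$ is also a selection. Hence $O(\psi)$ and
  $O(\psi')$ are connected.

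  Now suppose that $\phi_\sigma\sim\phi_{\sigma'}$. A derivation
  identifies the port graph of each of its expressions with $G$. By
  rigidity, the identification obtained for $\phi_{\sigma'}$ is the one
  given by its construction. So $O(\phi_\sigma)$ and
  $O(\phi_{\sigma'})$ are connected. By the form of $\Phi_\nW$, these
  sets are the chosen subsets $\tau\subseteq\sigma$ and
  $\tau'\subseteq\sigma'$.
\end{proof}

To a configuration $\gamma$ we associate a selection $\sigma(\gamma)$.
For each edge pointing to a vertex $v$, take its terminal at $v$, and in
each of its links take the gate facing away from $v$. In each AND
block, take $f_1$ and $f_2$ if the edge of weight $2$ is incoming, and
take $f_0$ otherwise.

\begin{lemma} \label{lem:ncl}
  The configurations $\gamma$ and $\gamma'$ are connected by moves if
  and only if $\sigma(\gamma)$ and $\sigma(\gamma')$ are connected.
\end{lemma}

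\begin{proof}
  Consider a move which turns an edge away from $v$ and towards $u$. We
  imitate it by adding or removing one gate at a time. First remove the
  terminal at $v$. If it is $p_0$, then $p_1$ and $p_2$ are selected,
  and beforehand we remove $f_1,f_2$ and add $f_0$. Otherwise its room
  contains another selected gate, since the move is legal. Next go
  through the links, starting from $v$, and in each one add the gate
  facing $v$ and remove the other. Finally add the terminal at $u$. If
  it is $p_0$, then remove $f_0$ and add $f_1,f_2$. All the
  intermediate sets are selections.

  Conversely, given a selection, orient an edge towards $v$ if its
  terminal at $v$ is selected. An edge with $j$ links has $j+1$
  conflicting pairs, which partition its gates and terminals. Each link
  uses one pair, so the two terminals cannot both be selected. This
  partial orientation already gives every vertex incoming weight at
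  least $2$. That is clear at an OR vertex. At an AND vertex, if $p_0$
  is not selected then $f_0$ is, so $f_1,f_2$ are not, so $p_1,p_2$ are.
  All completions of the partial orientation are thus configurations,
  and they are connected to each other by moves. If
  $\sigma\subseteq\sigma'$, a completion for $\sigma'$ is one for
  $\sigma$. As $\gamma$ is the only completion for $\sigma(\gamma)$,
  the result follows.
\end{proof}

\section{Word problem} \label{sec:word-problem}

\begin{thm} \label{thm:pspace}
  The word problem for free double categories is in \PSPACE, even when
  the signature is part of the input. It is \PSPACE-complete for the
  fixed finite signature $S^0$, even for expressions with an empty
  boundary.
\end{thm}

\begin{proof}
  By Proposition~\ref{prop:selections} and Lemma~\ref{lem:ncl}, two
  configurations $\gamma,\gamma'$ are connected by moves exactly when
  $\phi_{\sigma(\gamma)}\sim\phi_{\sigma(\gamma')}$. This is a
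  polynomial-time reduction, and it proves hardness.

  For the upper bound we must control the identities which a derivation
  can introduce. An expression without nodes is equivalent to the
  identity with the same boundary. Call a subexpression
  \emph{essential} if it is a generator, or a composite of two factors
  which both contain nodes. An expression $\phi$ with nodes is obtained
  from its largest essential subexpression $\pi$ by composing
  repeatedly with expressions without nodes. Each of these is a unit,
  or adds parallel wires along one side. The added wires cross all of
  $\phi$, so they cannot occur in both directions. Concatenating them
  gives $\phi\sim1_h\hc\pi\hc1_k$ or $\phi\sim1_u\vc\pi\vc1_v$. Let
  $r(\phi)$ be the result of doing this at the root, and recursively in
  both factors of each essential composite. Then $r(\phi)\sim\phi$, and
  the size of $r(\phi)$ is polynomial in the numbers of nodes and
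  wires. These numbers are constant along a derivation.

  A step of a derivation has the form
  $K[\lambda(\alpha_1,\dots,\alpha_j)]\to K[\rho(\alpha_1,\dots,\alpha_j)]$,
  where $\lambda=\rho$ is an axiom, $j\le4$, and $K$ is a context.
  Define $r(K)$ by treating the hole as a generator. Replacing $K$ by
  $r(K)$ and each $\alpha_i$ by $r(\alpha_i)$ does not change the value
  of $r$ on either side. Indeed, $r$ records only the tree of essential
  subexpressions and the concatenated paddings, and it depends on a
  subexpression without nodes only through its boundary. So, as far as
  the values of $r$ are concerned, every step can be replaced by a step
  between expressions of polynomial size.

  To test whether $\phi\sim\psi$, store $r(\phi)$. Repeatedly guess a
  step $\chi\to\chi'$ of polynomial size such that $r(\chi)$ is the
  stored expression, and store $r(\chi')$ instead. Accept on reaching
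  $r(\psi)$. This nondeterministic procedure is correct and uses
  polynomial space, and we conclude by the theorem of
  \citet{savitch1970relationships}.
\end{proof}

For the second theorem we use two published results.
\citet{delpeuch2022normalization} proved that two string diagrams
denote the same morphism of a free monoidal category if and only if
they are related by a planar isotopy fixing the boundary. The isotopy
need not keep wires and nodes upright. The result applies equally to
free 2-categories, since exchanges preserve the labels of regions.
\citet{hopcroft1974linear} proved that isomorphism of planar graphs can
be tested in linear time. Delpeuch and Vicary already used planar
isomorphism for connected diagrams. What we add is an encoding of the
way in which components are nested.

\begin{thm} \label{thm:linear}
  Let $S$ be a finite double signature. Whether $t(\phi)=t(\psi)$ can
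  be decided in time linear in the lengths of $\phi$ and $\psi$. If $S$
  is tame, the word problem for $S_d$ can be solved in linear time.
\end{thm}

\begin{proof}
  First compare the boundaries. Regard the exterior of a drawing of
  $\phi$ as one more node, so that the drawing is a graph on the
  sphere. Its \emph{regions} are the components of its complement. An
  \emph{angle} is a gap between cyclically consecutive ports of a node,
  and a node without ports has one angle.

  We define a graph $\Gamma(\phi)$ whose vertices are the nodes, ports,
  angles and regions. Each node is joined to its ports and angles, which
  are arranged in a directed cycle if there are ports. The two ends of
  each wire are joined, and each angle is joined to its region.
  Vertices are coloured by their kind. Inner nodes and their ports are
  also coloured by their generator and position, and the exterior node
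  and its first port get special colours. Each component of the
  drawing, together with its adjacent regions, gives a planar part of
  $\Gamma(\phi)$. These parts are glued at single region vertices in
  the pattern of a tree, so $\Gamma(\phi)$ is planar. There are
  boundedly many colours, so colours and directions can be encoded by
  planar gadgets of bounded size.

  An isotopy between the diagrams induces an isomorphism
  $\Gamma(\phi)\cong\Gamma(\psi)$. Conversely, an isomorphism preserves
  the cyclic order at each node, so it gives an orientation-preserving
  homeomorphism between regular neighbourhoods of the drawings. It also
  records which boundary circles of these neighbourhoods face the same
  region. The regions are spheres with holes, so the homeomorphism
  extends to the sphere, and it can be taken to fix the exterior node.
  By Alexander's trick it is isotopic to the identity relative to the
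  exterior. Thus $t(\phi)=t(\psi)$ if and only if
  $\Gamma(\phi)\cong\Gamma(\psi)$.

  To build $\Gamma(\phi)$, keep for each subexpression four linked
  lists, holding the wire ends and gaps on its sides. A composition
  concatenates two pairs of lists, identifying the gaps which meet. It
  consumes a third pair, identifying its entries one by one. Each entry
  is consumed at most once, so there are linearly many identifications.
  The wires and regions are the connected components of the graph of
  identifications, and are found in linear time. This proves the first
  statement. The second follows from Proposition~\ref{prop:tame}.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

The word problem for free double categories is PSPACE-complete, while
equality of their string diagrams takes linear time. Pinwheels thus
affect the equations between cells as well as the existence of
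composites. A deformation of string diagrams which passes through a
diagram with no composite need not be valid in a double category.

Adding pinwheel composites removes the difficulty. The cells of the
free pinwheel double category of \citet{dilavore2025timing} are
morphisms of $S_2$, so the proof of Theorem~\ref{thm:linear} applies to
them. By Proposition~\ref{prop:example}, however, the free double
category does not in general embed in this larger structure.

We have not classified the signatures with a hard word problem. One
kind of corner always gives a linear-time problem, two opposite kinds
can make $t$ non-injective, and our reduction uses all four kinds. In
particular we leave open whether $t$ is injective when only two
adjacent kinds occur.

\end{document}
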